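# Gluing of Branched Surfaces by Sewing of Fermionic and Superghost String Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sew string vertices of first order systems with either statistics, any weight, any twists or pictures, and general conformal local coordinates. At tree level we obtain the closed vertex times a universal determinant raised to the central charge, which proves the gluing and resmoothing theorem in all sectors of the NSR string. At every genus the sum over oscillator levels at fixed loop charges converges on the whole sewing domain. For the superghosts it is a contour integral free of spurious poles. From two loops on, there is an open set of surfaces on which the remaining sum over ghost numbers fails to converge absolutely in every picture.

&nbsp;

Sewing builds the terms of string perturbation theory out of vertices on the sphere, by summing over intermediate states. It produces expressions involving infinite matrices. One then has to show that the sums converge and that they agree with the closed expressions belonging to the glued surface. For the bosonic string this agreement is the Generalized Gluing and Resmoothing Theorem (GGRT) of LeClair, Peskin and Preitschopf [1], extended to one loop in [2]. Twisted fields have proved harder. A closed vertex with Ramond legs was proposed in [3] and tested at the lowest levels in [4]. Nilsson and Sundell [5] derived it at all levels, for four Ramond legs and a special pair of projective transformations. They left open general transformations, more legs, loops, other twisted systems, and the GGRT for the Neveu-Schwarz-Ramond (NSR) string.

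Much has since been learned about anticommuting fields. Tuite and Zuevsky [6] expressed the Szegő kernel of a sewn surface through infinite matrices and computed twisted partition functions at genus two. Tener [7] proved the sewing axioms for the free fermion, Ramond boundaries included, and non-abelian twists on the sphere were treated in [8]. For vertex operator algebras, sewing is known to converge at tree level [9] and, under a finiteness condition, at any genus [10].

These results do not cover the superghosts. In the Ramond sector their $L_0$ eigenspaces are infinite dimensional, and in most pictures $L_0$ is unbounded below. Moreover, their correlation functions contain an inverse theta function [11], whose "spurious" poles lie inside the sewing domain (see [12] for a review). Multiloop superghost vertices were constructed long ago [13], but to our knowledge it has not been determined where the sums defining them converge.

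In this paper we answer that question for the sums over levels, at every genus and in every picture, and we prove the GGRT for the NSR string. The main new point is that the spurious poles are absent once the ghost numbers in the loops are fixed. Both statistics will be treated together, since the fermionic formulas, which are known in substance, serve as our tools. We first describe the two forms of the vertex and state the results.

Let $b$ and $c$ have weights $j$ and $1-j$, with $c(z)b(w)\sim 1/(z-w)$. They anticommute for $\epsilon=1$ and commute for $\epsilon=-1$. With $Q=2j-1$ the central charge is $c_V=\epsilon(1-3Q^2)$. In the sector of twist $\alpha\in\mathbb C$ we write $c=z^{\alpha}\hat c$ and $b=z^{-\alpha}\hat b$, where

$$\hat c(z)=\sum_{n\ge0}\big(c^\dagger_nz^n+c_nz^{-n-1}\big),\qquad [c_n,b^\dagger_{n'}\}=\epsilon\,[b_n,c^\dagger_{n'}\}=\delta_{nn'},\tag{1}$$

and $\hat b$ is expanded in the same way. The ground state is annihilated by $b_n,c_n$ and has weight $\epsilon h(\alpha)$, with $h(\alpha)=\alpha(\alpha-Q)/2$. We give $b_n^\dagger$ and $c_n^\dagger$ level $n+\frac12$ and charges $+1$ and $-1$.

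The complex NSR fermions have $j=\frac12$, with half-integer $\alpha$ in the Ramond sector, and the reparametrization ghosts have $j=2$. The superghosts have $j=\frac32$, $\epsilon=-1$ and picture $-\alpha$. By bosonization, a free scalar of momentum $\alpha$ is the charge zero sector of the $j=\frac12$ fermion, so it is included too.

A vertex is a sphere with legs $a$. Each leg carries a twist $\alpha_a$ and a univalent map $f_a$ of the open unit disc, and $\sum_a\alpha_a=Q$. The images of the discs are disjoint and avoid $\infty$. External discs may be shrunk to achieve this, since that only rescales the external states. With $x_a=f_a(0)$ put

$$Z=\prod_{a<a'}(x_a-x_{a'})^{\alpha_a\alpha_{a'}}\prod_af_a'(0)^{h(\alpha_a)},\qquad \rho(X)=\prod_a(X-x_a)^{\alpha_a}.\tag{2}$$

The propagator is $\rho(X)\rho(Y)^{-1}/(X-Y)$. Transporting it to the legs and removing the powers $z^{\pm\alpha}$ gives

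$$N_{aa'}(z,w)=e^{\chi_a(z)-\chi_{a'}(w)}\frac{\sqrt{f_a'(z)f_{a'}'(w)}}{f_a(z)-f_{a'}(w)}-\frac{\delta_{aa'}}{z-w},\qquad e^{\chi_a}=z^{-\alpha_a}(f_a')^{-Q/2}\rho(f_a).\tag{3}$$

Both $\chi_a$ and $N_{aa'}$ are holomorphic in the discs. In terms of the Taylor coefficients of $N$ the closed vertex is

$$\langle W|=Z^\epsilon\,\langle0|\exp\Big(\epsilon\sum N^{nn'}_{aa'}\,c_{a',n'}\,b_{a,n}\Big).\tag{4}$$

It is projectively invariant because $\sum_a\alpha_a=Q$.

Now take a connected graph of vertices with $g$ loops. An edge joins two legs $a,\bar a$ with $\alpha_a+\alpha_{\bar a}=Q$ by $z_az_{\bar a}=t=s^2$, where $0<|t|<1$. We call the annulus $|t|<|z_a|<1$ its neck and the circle $|z_a|=|s|$ its waist. To sew is to contract with

$$t^{\epsilon h(\alpha_a)}\exp\sum_{n\ge0}s^{2n+1}\big(y\,b^\dagger_{a,n}c^\dagger_{\bar a,n}+y^{-1}b^\dagger_{\bar a,n}c^\dagger_{a,n}\big)|0\rangle,\tag{5}$$

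which imposes

$$\hat c_a(z)=\frac{sy}{z}\,\hat c_{\bar a}(t/z),\qquad \hat b_a(z)=-\frac{s}{yz}\,\hat b_{\bar a}(t/z).\tag{6}$$

The geometrical gluing has $y=\pm e^{i\pi(1-j)}t^{(\alpha_{\bar a}-\alpha_a)/2}$, but we treat $y$ as a free variable.

Choose a spanning tree. The charges on its edges are fixed by conservation, so there $y$ contributes only an overall power and may be put equal to one. On the $g$ remaining loop edges we write $y_k=e^{2\pi iv_k}$. The coefficient of $y^m$, $m\in\mathbb Z^g$, collects the states with loop charges $m$, and its expansion in the $s_e$ is the *level sum*. Each order of this expansion involves finitely many states.

Assemble the $N$'s of all vertices into one matrix. Let $S$ have entries $S^{nn}_{a\bar a}=ys^{2n+1}$ and $S^{nn}_{\bar aa}=y^{-1}s^{2n+1}$, and zeros elsewhere. In Wick's theorem the closed chains exponentiate and the open chains form a geometric series. As a formal series in the $s_e$, the sewn vertex is therefore

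$$\mathrm{LHS}=(Z_0D)^\epsilon\langle0|\exp\Big(\epsilon\sum_{\rm external}\tilde N^{nn'}_{ii'}c_{i',n'}b_{i,n}\Big),\quad D=\det(1-NS),\quad \tilde N=(1-NS)^{-1}N.\tag{7}$$

Here $Z_0$ is the product of all the $Z$'s and all the factors $t^{h(\alpha_a)}$. We shall prove three statements about (7).

**(I)** *For two vertices joined by one edge, with the geometrical $y$, the level sum converges absolutely for $|t|<1$ and*

$$\mathrm{LHS}=\mathcal A^{\,c_V}\;\mathrm{RHS}.\tag{8}$$

*The RHS is the vertex (4) of the glued sphere with its induced local coordinates, and $\mathcal A\ne0$ is the determinant $D$ of the untwisted $j=\frac12$ fermion.*

As usual, (8) holds up to constant cocycle factors. These depend only on the twists, the external charges and the choice of branches, and they are phases for real twists.

If either sewn leg has a projective coordinate, its diagonal block of $N$ vanishes for the untwisted fermion and $\mathcal A=1$. For two pairs of Ramond legs at $-1/\lambda,\infty$ and $-\lambda,0$, equation (8) gives

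$$\rho=X^{1/2}(1+\lambda X)^{-1/2}(X+\lambda)^{-1/2},\qquad D=(1-\lambda^2)^{1/4},$$

which is the result of [5]. For the NSR string the exponents of $\mathcal A$ add up to $10+5-26+11=0$. The GGRT thus holds with unit weight in every sector and picture. That the anomaly enters only through $c_V$ is expected from the Virasoro argument of [1,2]. Statement (I) establishes this, with convergence, for all twists and both statistics.

For loops, let $A_k$ be the waist of the $k$-th loop edge, counterclockwise in $z_a$. Complete these to a canonical homology basis by cycles $B_k$ entering the leg $a$. Let $\omega_k$ be the normalized differentials of the glued surface, $\tau$ their period matrix, and $\theta(u)=\sum_{\nu\in\mathbb Z^g}e^{\pi i\nu\cdot\tau\nu+2\pi i\nu\cdot u}$. For external ground states write $\mathrm{LHS}=Z_0^\epsilon\sum_mw_m(s)y^m$.

**(II)** *For any graph, either statistics, any external Fock state and any loop charges $m$, the level sum converges absolutely when all $|t_e|<1$. There are $C\neq0$ and $\zeta\in\mathbb C^g$, independent of $y$, such that*

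$$D=C\,\theta(v+\zeta).\tag{9}$$

*For $\epsilon=1$ this gives $w_m=Ce^{\pi im\cdot\tau m+2\pi im\cdot\zeta}$, while for $\epsilon=-1$*

$$w_m=\frac{e^{2\pi im\cdot\zeta}}{C}\oint_{A_1}\!\!\cdots\oint_{A_g}\frac{\det[\omega_l(p_k)]}{\theta(u(p))}\,e^{-2\pi im\cdot u(p)},\qquad u(p)=\sum_k\int_x^{p_k}\!\omega+\kappa .\tag{10}$$

*The integrand has no poles when each $p_k$ lies in the $k$-th neck.*

In (10), $x$ is a point outside the internal discs, and the paths run from $x$ through the tree to the legs $a$. The vector $\kappa$ is that of Riemann's constants, with the lattice representative specified in the proof.

**(III)** *Let $\epsilon=-1$ and take external ground states.*

*(a) The joint sum over levels and loop charges converges absolutely if and only if $D(s',y')\ne0$ whenever $|s'_e|\le|s_e|$ and $|y'_k|=|y_k|$.*

*(b) If the levels are summed first and $\sum_mw_my^m$ converges absolutely, its value is $1/D$.*

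*(c) If $\theta(u)=0$ for some real $u$, then $\sum_mw_my^m$ does not converge absolutely for any $y$ or any assignment of pictures. For every $g\ge2$ this happens on a non-empty open set of sewn surfaces.*

We begin by relating the matrices in (7) to the glued surface, along the lines of [6]. Nothing is used here except that the $\chi_a$ are holomorphic. Choose $|s_e|<r_1<r_2<1$. Since $N^{nn'}=O(r_2^{-n-n'})$, conjugation by $\mathrm{diag}(r_1^n)$ makes the entries of the internal block of $NS$ decay geometrically in both indices. This block is therefore trace class. Hence $D$ is holomorphic for $|s_e|<1$ and $y\in(\mathbb C^*)^g$, and it vanishes exactly when $1-NS$ has a null vector.

Define a line bundle $L$ on the glued surface as follows. A section is a holomorphic function $\varphi(X)=O(1/X)$ on each sphere, with the internal discs $|z_a|\le|t|$ removed, such that the functions $\varphi_a=e^{\chi_a}\sqrt{f_a'}\,\varphi(f_a)$ obey the first relation in (6). The transition functions differ from those of a spin bundle by factors without winding, so $L$ has degree $g-1$.

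Let $\varphi^+$ and $\varphi^-$ be the vectors of coefficients of $z^n$ and $z^{-n-1}$ in the $\varphi_a$. Cauchy's formula on each sphere and the gluing relation say, respectively, that

$$\varphi^+=N\varphi^-,\qquad \varphi^-=S\varphi^+ .\tag{11}$$

Conversely, a solution of (11) defines a section through the Cauchy integral of $\varphi^-$. Thus $D=0$ if and only if $L$ has a holomorphic section.

When $D\ne0$, $L$ has a unique propagator $G$, that is, a section with one normalized simple pole. It is found by adding the pole as a source in (11). Placing the pole in an external disc shows that the external block of $\tilde N$ consists of the Taylor coefficients of $G$, in the sense of (3).

We also need $G$ with both arguments on a neck. A pole $1/(z-w)$ on the leg $a$ is accompanied by the pole $sy^{-1}/(t-wz_{\bar a})$ on the leg $\bar a$. Let $w_+=(w^n)$ and $w_-=(w^{-n-1})$ be vectors supported on the leg $a$, and similarly $z_\pm$. The two poles give the source $w_+-Sw_-$, so that

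$$R(z,w)\equiv G(z,w)-\frac1{z-w}=(z_+^T+z_-^TS)\,\tilde N\,(w_+-Sw_-).\tag{12}$$

Now $\delta\log D=-\mathrm{tr}(\tilde N\,\delta S)$. Only the diagonal entries of $S\tilde N$ and $\tilde NS$ in (12) contribute to the following integrals over the waist, and comparison gives

$$y\partial_y\log D=-\oint\frac{dz}{2\pi i}R(z,z),\tag{13}$$

$$t\partial_t\log D=\oint\frac{dz}{2\pi i}\,\frac z2\,(\partial_z-\partial_w)R(z,w)\Big|_{w=z}.\tag{14}$$

We now prove (I). On a sphere a bundle of degree $-1$ has no sections, so $D\neq0$ for $|s|<1$. Every component of (7) is then holomorphic in $s$ apart from an overall power, and the level sum converges absolutely.

Let $F$ and $\tilde F$ map the two parts of the glued sphere to the plane, with $F(X)=X+O(1)$ at infinity and $\tilde F(\infty)=0$. These maps depend holomorphically on $t$. Let $X_i$ be the images of the external points. Until the end of the proof of (I), $Z$ and $\rho$ refer to the glued sphere.

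Pull the propagator of the RHS back to the two parts, with weights $1-j$ and $j$, and divide out the functions (2) of the original spheres. The branch points cancel, the result is $O(1/X)$ at infinity, and it obeys (6). By uniqueness it is $G$. Hence the exponents on the two sides of (8) agree.

For the prefactors we differentiate with respect to the modulus, as was done in [5]. Put $\Phi=F\circ f_a$ and $\alpha=\alpha_a$. On the neck,

$$G(z,w)=e^{\chi(z)-\chi(w)}\frac{\sqrt{\Phi'(z)\Phi'(w)}}{\Phi(z)-\Phi(w)},\qquad e^\chi=z^{-\alpha}(\Phi')^{-Q/2}\rho(\Phi),$$

with $\chi$ single-valued. Expanding about the midpoint of $z$ and $w$ gives

$$R=\chi'+(z-w)\big(\tfrac12\chi'^2+\tfrac1{12}\{\Phi,z\}\big)+O((z-w)^2),$$

where $\{\Phi,z\}$ is the Schwarzian derivative. Let $J=\rho'/\rho$ and $\eta=\chi'+\alpha/z=\Phi'J(\Phi)-Q\Phi''/2\Phi'$. Since $\oint\eta\,dz=2\pi i\alpha$, we have

$$\oint\frac{dz}{2\pi i}\,\frac z2\,\chi'^2=\oint\frac{dz}{2\pi i}\,\frac z2\,(\eta^2+Q\eta')-h(\alpha).$$

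Direct substitution gives $\frac12(\eta^2+Q\eta')=\Phi'^2T(\Phi)-\frac14Q^2\{\Phi,z\}$, where

$$T(X)=\tfrac12(J^2+QJ')=\sum_i\Big[\frac{h(\alpha_i)}{(X-X_i)^2}+\frac1{X-X_i}\sum_{i'\ne i}\frac{\alpha_i\alpha_{i'}}{X_i-X_{i'}}\Big].\tag{15}$$

Note that $T=O(X^{-4})$ at infinity, because $\sum_i\alpha_i=Q$. Equation (14) now reads

$$t\partial_t\log\big(t^{h(\alpha)}D\big)=\oint\frac{dz}{2\pi i}\,z\Phi'^2T(\Phi)+\frac{1-3Q^2}{12}\oint\frac{dz}{2\pi i}\,z\{\Phi,z\}.\tag{16}$$

Setting $Q$ and all twists to zero shows that the last term equals $(1-3Q^2)\,t\partial_t\log\mathcal A$.

To evaluate the first term, introduce the vector fields $V=(t\partial_tF)\circ F^{-1}$ and $\tilde V=(t\partial_t\tilde F)\circ\tilde F^{-1}$, each holomorphic on its own side of the waist. Differentiating $F(f_a(z))=\tilde F(f_{\bar a}(t/z))$ gives $z\Phi'=\tilde V(\Phi)-V(\Phi)$. The first term is therefore the sum of the residues of $VT$ on one side and of $\tilde VT$ on the other. At $X_i$ the relevant vector field equals $t\partial_tX_i$, and its derivative equals $t\partial_t$ of the logarithm of the derivative of the induced local coordinate map. By (15) the residues add up to $t\partial_t\log Z$. Hence $t^{h(\alpha)}D/(Z\mathcal A^{1-3Q^2})$ is independent of $t$.

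It remains to let $t\to0$, where $D$ and $\mathcal A$ tend to one. Place both sewn legs at the origin with $f_a'(0)=f_{\bar a}'(0)=1$. For a suitable constant $\mu$, both $F$ and $\mu/\tilde F$ are of the form $X+O(1)$, univalent and free of zeros for $|X|>2|t|$. By the area theorem both equal $X+O(t)$ for $|X|>4|t|$, and matching on the waist gives $\mu/t\to1$.

The legs of the first sphere thus tend to their original positions. Those of the second have $X_i\sim t/x_i$, with derivative asymptotic to $-tf_i'(0)/x_i^2$, and their twists add up to $\alpha$. The power of $t$ in $Z$ is therefore

$$\tfrac12\Big(\alpha^2-\sum\alpha_i^2\Big)+\sum h(\alpha_i)=h(\alpha),$$

where the sums run over the second sphere. Each $x_i$ on that sphere is left with the power $\alpha_i(Q-\alpha)=\alpha_i\alpha_{\bar a}$. The remaining factors thus reproduce the two original prefactors, up to cocycles. Consequently $Z_0D=\mathcal A^{1-3Q^2}Z$, and the $\epsilon$-th power of this proves (8).

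We turn to (II), first with ground states on the external legs and with arbitrary holomorphic $\chi_a$. Changing $y_k$ twists $L$ by a flat bundle with a multiplier along $B_k$ only. The standard formula for the Szegő kernel [14] then gives

$$G(z,w)=\frac{\theta\big(u-\int_w^z\omega\big)}{\theta(u)}\,\Psi(z,w),\qquad u=v+\zeta .\tag{17}$$

Here $\zeta$ and $\Psi$ are independent of $y$. The factor $\Psi$ is the inverse prime form in our trivialization and has no zeros. The bundle $L$ has a section exactly when $\theta(u)=0$.

Up to terms independent of $y$, (17) gives $R(z,z)\,dz=-\sum_l\omega_l\,\partial_l\log\theta(u)$. By (13), $\partial_{v_k}\log(D/\theta)$ is then independent of $v$. As $D/\theta$ is periodic in $v$, it is a non-zero constant times a monomial in $y$. The monomial is removed by shifting $\zeta$ by an element of $\tau\mathbb Z^g$, which gives (9). The coefficients of $y^\nu$ in $D$ are

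$$D_\nu=Ce^{\pi i\nu\cdot\tau\nu+2\pi i\nu\cdot\zeta}.\tag{18}$$

They show that $C$ and $\zeta$, like $\tau$, are holomorphic in the variables $\log s_e$. The case $\epsilon=1$ follows, since $D$ is holomorphic.

For $\epsilon=-1$ the poles of $1/D$ must be dealt with. When all $s_e$ are small, $D$ is close to one for $|y_k|=1$, so the level sum converges to

$$w_m=\int_{[0,1]^g}\frac{e^{-2\pi im\cdot v}\,d^gv}{C\,\theta(v+\zeta)}.\tag{19}$$

As the $s_e$ grow, zeros of $\theta$ may reach this torus. We shall therefore move the integration onto the surface itself.

Fix small non-zero $s_e$ on the tree, and take the loop parameters much smaller. As the latter tend to zero, (11) shows that $G(z,x)$ tends, uniformly in real $v$, to the propagator of the sphere obtained by gluing the tree alone. That propagator is a section of a bundle of degree $-1$ with one pole, so it has no zeros.

Hence $G(z,x)$ has winding number zero on $|z_a|=\frac12$ and on $|z_{\bar a}|=\frac12$, each in the frame of its own leg. Because of the factor $1/z$ in (6), it has exactly one zero $p_k(v)$ between these circles on the $k$-th neck. This accounts for all $g$ zeros, and each depends continuously on $v$.

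By (17) the $p_k(v)$ are the zeros of $\theta(u-\int_x^z\omega)$. Riemann's theorem [14] says that $u$ is then the Abel image of these zeros plus Riemann's constants, modulo periods. In other words,

$$v+\zeta=u(p(v))\pmod{\mathbb Z^g}\tag{20}$$

for a suitable representative $\kappa$. This representative is independent of $v$ by continuity. We fix $\kappa$ by (20) and continue it analytically in the $\log s_e$.

Since $\oint_{A_k}\omega_l=\delta_{kl}$, the function $u(p)$ maps the product of the $g$ necks to $\mathbb C^g/\mathbb Z^g$ and induces an isomorphism of fundamental groups. By (20), the map $v\mapsto p(v)$ induces the inverse isomorphism. A product of annuli is homotopy equivalent to a torus, so this map is homotopic to the standard parametrization of $A_1\times\dots\times A_g$. We now pull (19) back by $u(p)$, whose Jacobian is $\det[\omega_l(p_k)]$. This gives (10) on an open set of small $s$, provided that the integrand is holomorphic on the product of the necks.

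It is in fact holomorphic there for all $s$. Fix $s$ and generic $p_2,\dots,p_g$. Up to scale there is a single holomorphic differential vanishing at these points, namely $\det[\omega_l(p_k)]$ regarded as a differential in $p_1$. Call its remaining zeros $q_1,\dots,q_{g-1}$. By Riemann's theorem the zero divisor of $\theta(u(p))$ in $p_1$ is linearly equivalent to $x+q_1+\dots+q_{g-1}$. For generic $p_2,\dots,p_g$ this class contains only one effective divisor. The quotient therefore has no pole in $p_1$ except at $x$, which lies outside the necks.

Regarded as a meromorphic function of $(\log s,p)$, the quotient thus has a polar divisor that does not depend on $p_1$. By symmetry it does not depend on any $p_k$. Nor can it consist of whole fibres $s=\mathrm{const}$, since $\theta(u(p))$ does not vanish identically on any fibre. So it is empty. This cancellation is the content of Fay's identity for $\det[\omega_l(p_k)]$, which also underlies the appearance of $1/\theta$ in the bosonized treatment of [11].

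The waists lie in the necks for all $0<|s_e|<1$. The right side of (10) is therefore holomorphic on the universal cover of this product of punctured discs. It agrees with the level sum on an open set, hence for all small non-zero $s_e$. It follows that it is single-valued, and that its Laurent series is the level sum. A Laurent series converges absolutely on the whole product of annuli on which its function is holomorphic. This proves the convergence of the level sum, and (10), for all $|t_e|<1$.

Excited external states require one more step, since their Wick contractions contain higher powers of $1/\theta$. We avoid these powers by adding handles. By charge conservation it is enough to consider states with equally many $b^\dagger$ and $c^\dagger$. Such a state is a contour integral of $\prod_l\hat b(w_l)\hat c(z_l)|0\rangle$ over circles of distinct radii in the external discs.

Erase the external legs, keeping the internal $\chi_a$ unchanged. Around each $z_l$, lying on the leg $i$ say, put a new leg with data $f_i(z_l+rz)$ and $\chi_i(z_l+rz)$, where $r$ is small. Do the same around $w_l$, and join the two new legs by a loop edge with parameters $s_l',y_l'$. By (3) and (5), the coefficient of $\prod_ls_l'y_l'$ in the enlarged graph is the required correlation function, up to a sign and a power of $r$.

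The enlarged graph has no external oscillators, so the result just proved applies to it. At fixed $m$ the correlation function is thus holomorphic in the whole polydisc $|s_e|<1$, for each choice of $z_l,w_l$. For small $s$ it is jointly holomorphic in $s,z_l,w_l$, and by Hartogs' lemma it remains so on the whole polydisc. The contour integrals can therefore be performed, and their Taylor series in $s$ converge. This completes the proof of (II). It also expresses every component of the vertex through (10) for an enlarged graph.

We come to (III). If $D$ has no zero on the compact set in (a), then $1/D$ is holomorphic near that set, and its Taylor-Laurent series converges absolutely. Conversely, if the series converges absolutely, multiplication by the series of $D$ gives one on the whole set, so $D$ has no zero there. This proves (a).

For (b), note that (10) bounds $|w_m|$ by an exponential in $|m|$, locally uniformly in $\log s$. The $D_\nu$ in (18) have Gaussian decay. The identity

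$$\sum_\nu D_\nu\,w_{m-\nu}=\delta_{m,0},$$

valid for small $s$, therefore extends to all $s$ by analytic continuation. If $\sum_m w_my^m$ converges absolutely, this identity shows that its product with $D$ equals one. Since the convergence depends only on the $|y_k|$, we also learn that $\theta$ has no zero on some set $\mathbb R^g+i\xi$.

To prove the first assertion of (c), we show that $\theta$ then has no real zero. The argument uses winding numbers in the manner familiar from the theory of amoebas [15]. A shift of $u$ by $\tau\nu$ changes the winding numbers of $\theta$ along the $g$ real directions by $-\nu$. We may therefore assume that they all vanish on $\mathbb R^g+i\xi$. Since $\theta$ is even, the same holds on $\mathbb R^g-i\xi$.

These properties are stable under small changes of $\xi$, so we may take $\xi=r\nu$ with $r>0$ and $\nu\in\mathbb Z^g$ non-zero. For real $u$ the function $z\mapsto\theta(u+z\nu)$ has period one, and its winding number is zero along both lines $\mathrm{Im}\,z=\pm r$. By the argument principle it has no zeros between them. In particular $\theta(u)\neq0$. As $\tau$ depends only on the geometry, a real zero rules out absolute convergence for all $y$ and all pictures at once.

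At genus one $\theta$ has no real zeros. At genus two, take

$$\tau_0=-\sigma^{-1},\qquad\sigma=\begin{pmatrix}i&2\\2&i\end{pmatrix}.$$

The inversion formula for $\theta$, together with the fact that the off-diagonal entries of $\sigma$ are integers, gives

$$\theta(u|\tau_0)=\mathrm{const}\cdot e^{\pi iu\cdot\sigma u}\;\theta(iu_1+2u_2|i)\;\theta(2u_1+iu_2|i).\tag{21}$$

At $u=(\frac12,\frac14)$ the first theta function has a simple zero and the second does not vanish. Since $u\mapsto iu_1+2u_2$ is an isomorphism from $\mathbb R^2$ to $\mathbb C$, this real zero is non-degenerate. It therefore persists for all $\tau$ near $\tau_0$.

Period matrices of genus two surfaces are dense in the Siegel half space, so some lie in this neighbourhood. Every such marked surface arises by sewing: cut it along analytic representatives of $A_1,A_2$ and fill in four discs. For $g>2$, add handles with small sewing parameters. For real $u$ the new theta function and its derivatives tend to those of genus two, so the non-degenerate zero again persists. This completes the proof of (III).

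Statements (I) and (II) together give the loop version of the GGRT. At fixed loop charges, absolute convergence allows the tree edges to be summed first. By (I), any graph then reduces to a single vertex with $g$ sewn pairs of legs, and for the NSR string no anomaly factor arises. Next cut one handle along two disjoint parallel curves. Removing either cut by (I) shows that the two choices give the same result, and any isotopy of the cuts is a succession of such moves. Up to cocycles, the fixed charge NSR vertex therefore depends only on the glued surface with its external data, the isotopy classes of the $g$ cuts, and the twists and charges assigned to these cuts. The spurious poles arise solely from the sum over the superghost charges.

Several questions remain. We have identified $C$ as the fermionic level sum at zero loop charges, but for $g>0$ we have not expressed it through prime forms. When $\theta$ has no real zero and the condition in (IIIa) fails, we have not decided whether the iterated sum in (IIIb) converges. It would also be interesting to include odd sewing parameters. Finally, for non-abelian twists one would like to know what replaces the Abel map in (10), since it is this map that removes the poles.
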